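\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{url}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\HH{\mathbb{H}}
\newcommand\eps{\varepsilon}
\newcommand\M{\mathcal{M}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of blowup for modified Euler]{A short proof of finite time blowup for Lagrangian modifications of the Euler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The generalised Euler equations in three dimensions are the system
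\begin{align*}
\partial_t \omega + (u \cdot \nabla) \omega &= (\omega \cdot \nabla) u \\
u &= \curl A \omega,
\end{align*}
where an operator $A$ of order $-2$ takes the place of the inverse Laplacian. Tao proved that smooth solutions on $\R^3$ can blow up in finite time for a self-adjoint $A$ whose energy is within a factor $1 \pm \eps$ of the usual kinetic energy. We give a short self-contained proof of this theorem, which covers $\R^3$ and $\R^2 \times \R/\Z$ at once. The singular solution is constructed directly. It is an axisymmetric vortex layer whose core is squeezed self-similarly onto a circle.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The generalised Euler equations}

Let $\M$ be either $\R^3$ or $\R^2 \times \R/\Z$, and let $m \in \{3,2\}$ be its number of unbounded directions. We use the positive Laplacian $\Delta = -\partial_1^2-\partial_2^2-\partial_3^2$. We write $\Delta_\M^{-1}$ for convolution with the Newton potential $\frac{1}{4\pi|x|}$, or with its renormalised periodisation when $m=2$. The notation $X \lesssim Y$ means $X \leq CY$ for a constant $C$; subscripts record dependencies of $C$ where these matter.

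Given a linear operator $A$ on vector fields, the \emph{generalised Euler equations} of Tao \cite{tao} are
\begin{align}
\partial_t \omega + (u \cdot \nabla) \omega &= (\omega \cdot \nabla) u, \label{vort-1}\\
u &= \curl A \omega, \label{vort-2}
\end{align}
for a divergence-free vorticity $\omega$. The true Euler equations are the case $A = \Delta_\M^{-1}$. In \cite{tao} the vorticity is a $2$-form and $A\omega$ is a $2$-vector field. We identify both with vector fields through the alternating symbol. Closed forms then become divergence-free fields, the codifferential becomes the curl, and the pairing becomes the dot product.

We say that $A$ is \emph{formally self-adjoint} if $\int_\M \omega \cdot A\omega' = \int_\M \omega' \cdot A\omega$ for all divergence-free $\omega,\omega' \in C^\infty_c(\M)$. The analytic requirements on $A$ are those of \cite[Definition 1.7]{tao}.

\begin{definition}[Reasonable operator]\label{reason-def}
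Let $M \geq 1$ be an integer. The operator $A$ is \emph{$M$-reasonable} if $A\omega(x) = \int_\M K(x,x')\omega(x')\,dx'$ for a matrix kernel $K$ that is smooth off the diagonal, and if
\begin{align}
|\nabla_x^i \nabla_{x'}^j K(x,x')| &\lesssim \max\big(|x-x'|^{-i-j-1}, |x-x'|^{-i-j-m+2}\big), \label{kernel}\\
\|\nabla^2 A\omega\|_{H^k(\M)} &\lesssim \|\omega\|_{H^k(\M)} \label{sobolev}
\end{align}
whenever $0 \leq i,j,k \leq M$, $i+j \geq 1$, and $\omega \in C^\infty_c(\M)$ is divergence-free.
\end{definition}

All our initial vorticities are smooth and compactly supported. A \emph{classical solution} on $[0,T]$ is a pair of divergence-free fields obeying \eqref{vort-1}, \eqref{vort-2}, with $\omega \in C^1([0,T] \times \M)$, with $u$ and $\nabla u$ continuous, and with $\nabla u$ bounded. By \eqref{vort-1} the support of $\omega$ moves with the flow of $u$. It therefore stays in a compact set, and \eqref{vort-2} is interpreted using the kernel of $A$. The solutions considered in \cite{tao} lie in the spaces
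$$ \omega \in X^{10,2} = C^0_t H^{10}_x \cap C^1_t H^9_x, \qquad u \in Y^{10,2} = C^0_t(\dot H^1_x \cap \dot H^{11}_x) $$
of divergence-free fields, and are classical by Sobolev embedding.\footnote{When $m=2$ the homogeneous norms do not see constants. As in \cite{tao}, $u$ is then understood to be continuous and to be given by the kernel.}

\subsection{Finite time blowup}

We prove the following statement.

\begin{theorem}[Self-adjoint blowup]\label{main}
Let $\M$ be $\R^3$ or $\R^2 \times \R/\Z$, let $\eps>0$, and let $M \geq 1$ be an integer. There is an $M$-reasonable, formally self-adjoint operator $A$ with the following properties.
\begin{itemize}
\item[(i)] For all divergence-free $\omega \in C^\infty_c(\M)$ one has\footnote{When $m=2$ and $\int_\M \omega \neq 0$, the $\dot H^{-1}$ norm is infinite. Here, as in \cite{tao}, the inequality concerns fields of finite norm. On $\R^3$ there is no restriction.}
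\begin{equation}\label{posdef}
(1-\eps)\|\omega\|_{\dot H^{-1}(\M)}^2 \leq \int_\M \omega \cdot A\omega \leq (1+\eps)\|\omega\|_{\dot H^{-1}(\M)}^2.
\end{equation}
\item[(ii)] The system \eqref{vort-1}, \eqref{vort-2} has a smooth solution $\omega,u$ on $[0,1) \times \M$, supported in a fixed compact subset of $\M$, such that $\|\omega(t)\|_{L^\infty} \geq \frac{1}{1-t}$.
\item[(iii)] There is no classical solution on $[0,1]$ with the initial vorticity $\omega_0 \coloneqq \omega(0) \in C^\infty_c(\M)$. In particular there is none in $X^{10,2} \times Y^{10,2}$.
\end{itemize}
\end{theorem}

For $M=100$, parts (i) and (iii) are Tao's main theorem \cite[Theorem 1.13]{tao} when $\M = \R^3$, and \cite[Theorem 1.12]{tao} when $\M = \R^2 \times \R/\Z$. They also contain the statement of his non-self-adjoint result \cite[Theorem 1.11]{tao}. Part (ii) is additional information, since the arguments in \cite{tao} proceed by contradiction and identify neither the time nor the form of the singularity.

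Two other lines of work are relevant.
\begin{itemize}
\item Compression by a hyperbolic flow drives the scenario of Luo and Hou \cite{lh} and the construction of Kiselev and \v{S}ver\'ak \cite{ks}. Planar models in which the strain rate is an integral of the solution were shown to blow up in \cite{hory}, \cite{kt}. Our planar flow is of this general type. Those models do not give operators as in Definition \ref{reason-def}.
\item Blowup for the true Euler equations on $\R^3$ from smooth compactly supported data was recently obtained by OpenAI \cite{openai}. See \cite{zheng} for an exposition, \cite{abc} for the torus, and \cite{swz} for axisymmetric solutions. The result of \cite{openai} gives (i) and (iii) on $\R^3$ with $A = \Delta^{-1}$, by an infinite cascade whose construction takes more than fifty pages. We use none of these results.
\end{itemize}

The outline of our construction is due to Tao. One makes a planar active scalar blow up using a non-self-adjoint operator assembled from bump functions at all small scales. One places this scalar near a circle as the swirl of an axisymmetric flow, using $r^2/2$ as radial coordinate. One restores self-adjointness by adding an adjoint term that vanishes on the solution, and one alters the energy near the circle to remove the centrifugal force. We also borrow his devices of averaging along the circle and of hiding moment corrections in a half-plane where the scalar vanishes. The proof becomes short because of three changes.
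\begin{itemize}
\item \emph{The planar solution is chosen first} (Section \ref{plane-sec}). It is explicit in the only region that the operator samples. This removes the barrier arguments of \cite[\S\S 6, 9]{tao} and the need to show that an unknown solution keeps a special form. Of the well-posedness theory in \cite[\S 4]{tao}, only an $L^2$ uniqueness estimate remains.
\item \emph{The bump functions and their antiderivatives avoid the origin} (Section \ref{compress-sec}). Widely separated scales then have disjoint supports. All Sobolev bounds for this part of the operator follow from Schur's test, with no frequency decomposition.
\item \emph{The centrifugal force is cancelled by a term $SbS$} (Section \ref{centrifugal-sec}), where $S$ is a fixed localised Biot--Savart operator and $b$ is a small function. This term is evidently small. It replaces the gluing of two Green's functions in \cite[\S 9]{tao}, together with the logarithmic cutoff, the kernel comparisons and the $T(1)$ theorem used there.
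\end{itemize}
The pieces are put together in Section \ref{embed-sec}. Beyond elementary analysis, we quote only three textbook facts about pseudodifferential operators, which are stated in Section \ref{centrifugal-sec}.

\begin{remark}
Tao observes that his non-self-adjoint example blows up for an open set of initial data. Like his two self-adjoint examples, ours relies on an exact symmetry, and we make no claim of stability.
\end{remark}

\section{Self-similar blowup of an SQG-type equation}\label{plane-sec}

Write $\HH \coloneqq \{y \in \R^2 : y_2>0\}$ and $\nabla^\perp \coloneqq (\partial_2,-\partial_1)$. The front $F(y_2/(1-t))$ is transported by the hyperbolic flow $(y_1,-y_2)/(1-t)$. We shall cut this flow off at distance comparable to $1-t$ from the origin, in such a way that the front is undisturbed in the cone $|y_1| \leq y_2$. The flow can then be recovered linearly from the front by sampling inside the cone.

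\begin{proposition}[Planar blowup]\label{plane}
There exist $\Psi,\Phi \in C^\infty_c(\HH)$, a radius $R \geq 1$, and a smooth function $\theta \colon [0,1) \times \R^2 \to \R$ with $\supp \theta(t) \subset \HH \cap B(0,R)$, such that
\begin{gather}
\partial_t \theta + \nabla^\perp \psi \cdot \nabla \theta = 0, \label{transport}\\
\psi(t,y) = \int_0^2 \Psi(y/\lambda) \left(\int_{\R^2} \Phi(y'/\lambda)\, \partial_2\theta(t,y')\,dy'\right) \frac{d\lambda}{\lambda}, \label{law}
\end{gather}
and $\|\partial_2\theta(t)\|_{L^\infty} \geq \frac{1}{1-t}$. The inner integral in \eqref{law} vanishes for $\lambda < (1-t)/2$.
\end{proposition}

\begin{proof}
We first choose the profiles. Let $F$ be smooth and non-decreasing, with $F=0$ on $(-\infty,1]$ and $F=1$ on $[2,\infty)$. Let $\Phi \in C^\infty_c((-1,1) \times (1,2))$ be non-negative and not identically zero. The function
$$ c(\mu) \coloneqq \int_{\R^2} \Phi(z) F'(\mu z_2)\,dz \qquad (\mu>0) $$
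is non-negative, not identically zero, and supported in $[1/2,2]$. We normalise $\Phi$ so that $d\nu \coloneqq c(\mu)\,d\mu/\mu$ is a probability measure. Set $\Psi(y) \coloneqq y_1 h(y_1) g(y_2)$, where
\begin{itemize}
\item $h \in C^\infty_c(\R)$ takes values in $[0,1]$ and equals $1$ on $[-40,40]$;
\item $g \in C^\infty_c((0,10))$ obeys $g(s)=s$ on $[1/2,4]$ and $g' \geq -1$ everywhere.
\end{itemize}
Define $\Sigma \in C^\infty_c(\HH)$ and a vector field $V$ by
\begin{align*}
\Sigma(z) &\coloneqq \int \mu^2 \Psi(z/\mu)\,d\nu(\mu) = z_1 \int h(z_1/\mu)\, \mu g(z_2/\mu)\,d\nu(\mu),\\
V(z) &\coloneqq z + \nabla^\perp \Sigma(z).
\end{align*}
Since $\nu$ is a probability measure on $[1/2,2]$, we have:
\begin{itemize}
\item[(a)] $z_1 V_1(z) = z_1^2\big(1 + \int h(z_1/\mu) g'(z_2/\mu)\,d\nu(\mu)\big) \geq 0$ everywhere;
\item[(b)] $V(z) = z$ when $z_2 \geq 20$;
\item[(c)] on $[-20,20] \times [1,2]$ one has $\Sigma(z) = z_1z_2$, and hence $V_2(z)=0$.
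\end{itemize}

Now write $a \coloneqq 1-t$ and \emph{define} $\psi(t,y) \coloneqq a\Sigma(y/a)$. Let $\Theta$ be the smooth solution on $[0,1) \times \R^2$ of the linear equation \eqref{transport} with initial data $F(y_2)$. The flow fixes every point outside $\HH$, so $\supp\Theta(t) \subset \HH$. We claim that
\begin{equation}\label{cone}
\Theta(t,y) = F(y_2/a) \quad \text{whenever } |y_1| \leq y_2.
\end{equation}
Along a particle trajectory $y(t)$, the variable $z \coloneqq y/a$ obeys $a \dot z = V(z)$. The quantity
$$ q \coloneqq \frac{|z_1|}{\max(z_2,20)} $$
is non-decreasing in time. Indeed, this follows from (a) as long as $z_2<20$; once $z_2 \geq 20$, (b) shows that $z$ moves radially outwards from then on, so $q$ is constant. Hence a particle that lies in the cone at time $t$ had $q \leq 1$ throughout $[0,t]$. At any time in this interval at which $z_2 \in [1,2]$ we therefore have $|z_1| \leq 20$, so $\dot z_2 = 0$ by (c). At all other times $F'(z_2)=0$. Thus $F(z_2)$ is constant along the trajectory on $[0,t]$. So is $\Theta$, and the two agree at time zero. This proves \eqref{cone}.

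Take an open disc centred at the origin that contains the supports of $\Psi(\cdot/\lambda)$ and $\Phi(\cdot/\lambda)$ for all $0<\lambda \leq 2$, and hence that of every $\psi(t)$. Let $\eta \in C^\infty_c(B(0,R))$ equal $1$ on this disc, with $R$ large enough. Then $\nabla^\perp\psi \cdot \nabla\eta = 0$, so $\theta \coloneqq \eta\Theta$ also solves \eqref{transport}. Each $\Phi(\cdot/\lambda)$ is supported in the interior of the cone, so by \eqref{cone} the inner integral in \eqref{law} is
$$ \int_{\R^2} \Phi(y'/\lambda)\, a^{-1} F'(y'_2/a)\,dy' = \lambda^2 a^{-1} c(\lambda/a). $$
This vanishes unless $a/2 \leq \lambda \leq 2a$. Substituting $\lambda = a\mu$, we find that the right-hand side of \eqref{law} equals $a \int \mu^2 \Psi(y/(a\mu))\,d\nu(\mu) = \psi(t,y)$, as required. Finally, $\partial_2\theta(t,0,as) = F'(s)/a$ for $1<s<2$, and $\sup F' \geq 1$.
\end{proof}

\section{The vector potential operator}\label{operator-sec}

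\subsection{Coordinates}

Let $r,\alpha$ be polar coordinates in the $(x_1,x_2)$ plane, and put
$$ y_1 \coloneqq x_3, \qquad y_2 \coloneqq \frac{r^2-1}{2}. $$
For $\rho \leq 1/4$, let $D_\rho$ be the solid torus $\{|y|<\rho\}$. It lies in the slab $|x_3|<1/4$, so we may regard it as a subset of either choice of $\M$, with the same distances. On $D_{1/4}$ we have
\begin{equation}\label{coords}
\nabla y_1 \cdot (\nabla y_2 \times \nabla\alpha) = 1, \quad \nabla y_j \cdot \nabla\alpha = 0, \quad |\nabla\alpha|^2 = r^{-2}, \quad \dv \nabla\alpha = 0.
\end{equation}
In particular $dx = dy\,d\alpha$. Fix $\chi \in C^\infty_c(D_{1/4})$ equal to $1$ on $D_{1/8}$.

We shall add to $\Delta_\M^{-1}$ some operators that depend on a small parameter $\delta>0$ and have the following properties.

\begin{definition}[Small perturbation]\label{small-def}
An operator $P$, depending on $\delta$, is a \emph{small perturbation} if
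\begin{itemize}
\item[(P1)] it has an integral kernel $K$ that is supported in $\supp\chi \times \supp\chi$, is smooth off the diagonal, and obeys
$$ |\nabla_x^i \nabla_{x'}^j K(x,x')| \lesssim_{i,j,\delta} |x-x'|^{-1-i-j} \qquad (i,j \geq 0); $$
\item[(P2)] it is bounded from $H^k$ to $H^{k+2}$ for all integers $0 \leq k \leq M$;
\item[(P3)] its norm from $H^{-1}$ to $H^1$ is $O(\delta)$ as $\delta \to 0$.
\end{itemize}
\end{definition}

The kernel is confined to a fixed compact set, on which the change of coordinates is smooth and independent of $\delta$. So it does not matter whether these conditions are checked in $\R^3$, in $\M$, or in the flat coordinates $(y,\alpha) \in \R^2 \times \R/2\pi\Z$. They are also unaffected by multiplying on either side by fixed smooth functions.

\subsection{The compressing term}\label{compress-sec}

To obtain (P2) we need $\Psi$ and $\Phi$ to be derivatives of high order. We are free to change them outside $\HH$.

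\begin{lemma}\label{primitive}
For every $f \in C^\infty_c(\HH)$ there exist $e \in \R^2$ and $f_M \in C^\infty_c(\R^2 \setminus \{0\})$ such that $(e \cdot \nabla)^M f_M = f$ on $\HH$.
\end{lemma}

\begin{proof}
Choose $e$ with $e_2<0$, and so close to horizontal that the line $\R e$ misses $\supp f$. The smooth function
$$ G(y) \coloneqq \int_0^\infty \frac{s^{M-1}}{(M-1)!} f(y-se)\,ds $$
obeys $(e \cdot \nabla)^M G = f$. It is supported in $\supp f + [0,\infty)e$. This closed set misses the origin and meets $\{y_2 \geq -1\}$ in a compact set. Now multiply $G$ by a smooth function of $y_2$ that equals $1$ for $y_2 \geq 0$ and vanishes for $y_2 \leq -1$.
\end{proof}

Apply the lemma to the functions $\Psi,\Phi$ of Proposition \ref{plane}, and set
$$ \tilde\Psi \coloneqq (e' \cdot \nabla)^M \Psi_M, \qquad \tilde\Phi \coloneqq (e \cdot \nabla)^M \Phi_M $$
with the resulting vectors $e',e$. These functions agree with $\Psi,\Phi$ on $\HH$. Enlarge $R$ so that they are supported in $B(0,R/2)$, and assume from now on that $0<\delta<\frac{1}{20R}$. Fix an even $\kappa \in C^\infty_c((-1,1))$ with $\int\kappa = 1$, and define
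\begin{equation}\label{T-def}
Tf(y,\alpha) \coloneqq \int_0^{2\delta} \tilde\Psi(y/\lambda) \int_{\R^2} \int_\R \tilde\Phi(y'/\lambda)\, \kappa(s/\lambda) f(y',\alpha-s)\,ds\,dy'\, \frac{d\lambda}{\lambda^2}.
\end{equation}
Its adjoint $T^*$ is given by the same formula with $\tilde\Psi$ and $\tilde\Phi$ exchanged. We define an operator $B$ on vector fields, and record its adjoint:
\begin{equation}\label{B-def}
B\omega \coloneqq \delta\, T(\omega \cdot \nabla y_1)\, \nabla\alpha, \qquad B^*\omega = \delta\, T^*(\omega \cdot \nabla\alpha)\, \nabla y_1.
\end{equation}

\begin{lemma}\label{B-small}
$B$ and $B^*$ are small perturbations.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\delta T$, and we work in flat coordinates. The kernel of $T$ is
$$ \int_0^{2\delta} \tilde\Psi(y/\lambda)\, \tilde\Phi(y'/\lambda)\, \kappa((\alpha-\alpha')/\lambda)\, \frac{d\lambda}{\lambda^2}, $$
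with $\alpha-\alpha'$ represented in $(-\pi,\pi]$. It is supported where $|y|,|y'| \leq R\delta < 1/8$. If $(y,\alpha)$ and $(y',\alpha')$ are at distance $d$, only scales $\lambda \gtrsim d$ contribute. Each derivative costs a factor $\lambda^{-1}$, and $\int_d^\infty \lambda^{-2-i-j}\,d\lambda \lesssim d^{-1-i-j}$. This gives (P1).

Call an operator \emph{basic} if it arises from \eqref{T-def} by replacing $\tilde\Psi,\tilde\Phi$ with fixed functions in $C^\infty_c(\R^2 \setminus \{0\})$, replacing $\kappa$ with a fixed function in $C^\infty_c((-1,1))$, and replacing $\lambda^{-2}$ with $\lambda^{-n}$ for some $n \leq 4$. In the kernel of such an operator, the integrand is $O(\lambda^{-4})$. It vanishes unless $|y|$ and $|y'|$ are both comparable to $\lambda$ and $|\alpha-\alpha'| \leq \lambda$. For fixed $(y,\alpha)$, the integral of the absolute value of the kernel in $(y',\alpha')$ is therefore
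$$ \lesssim \int_{\lambda \sim |y|} \lambda^3 \lambda^{-4}\,d\lambda \lesssim 1, $$
and the same holds with the variables exchanged. By Schur's test, basic operators are bounded on $L^2$ uniformly in $\delta$.

For $i,j \in \{0,1\}$, the components of $\nabla^i T \nabla^j$ are basic, with $n = 2+i+j$. So $T$ is bounded from $H^{-1}$ to $H^1$ uniformly in $\delta$, which gives (P3) for $\delta T$.

For $0 \leq k \leq M$, we use $\tilde\Phi = (e \cdot \nabla)^k (e \cdot \nabla)^{M-k}\Phi_M$ to integrate by parts $k$ times in $y'$, gaining a factor $\lambda^k$. For $i \leq k+2$, each component of $\nabla^i Tf$ is then a basic operator, with $n = 2+i-k$, applied to $(e \cdot \nabla_y)^k f$. This gives (P2).

To justify differentiating under the integral sign in these arguments, restrict to $\lambda \geq \lambda_0>0$ and let $\lambda_0 \to 0$. None of the bounds depend on $\lambda_0$.
\end{proof}

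\subsection{Removing the centrifugal force}\label{centrifugal-sec}

A pseudodifferential operator on $\R^3$ has \emph{order $n$} if its symbol obeys $|\nabla_x^i \nabla_\xi^j \sigma(x,\xi)| \lesssim_{i,j} (1+|\xi|)^{n-j}$ for all $i,j \geq 0$. We use the following facts from \cite[Chapter VI, \S\S 3--5]{stein}.
\begin{itemize}
\item The composition of operators of orders $n$ and $n'$ has order $n+n'$.
\item An operator of order $n$ is bounded from $H^s$ to $H^{s-n}$ for every $s \in \R$.
\item An operator of order $-2$ has an integral kernel $K$ that is smooth off the diagonal, with $|\nabla_x^i \nabla_{x'}^j K(x,x')| \lesssim_{i,j} |x-x'|^{-1-i-j}$ for all $i,j \geq 0$.
\end{itemize}

Fix $\beta \in C^\infty_c(B(0,2R))$ equal to $1$ on $B(0,R)$, and let $b \coloneqq 2y_2\, \beta(y/\delta)$. Then $b$ is axisymmetric and supported in $D_{1/8}$, and
\begin{equation}\label{b-prop}
b = r^2-1 \ \text{ on } D_{R\delta}, \qquad \|b\|_{L^\infty} \lesssim \delta.
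\end{equation}
Define
$$ S \coloneqq \chi \curl \Delta_{\R^3}^{-1} \chi, \qquad C \coloneqq S b S, $$
where $\chi$ and $b$ act by multiplication. We use the Newton potential of $\R^3$ here for both choices of $\M$. The operator $S$ is symmetric, and hence so is $C$.

\begin{lemma}\label{C-small}
$C$ is a small perturbation.
\end{lemma}

\begin{proof}
Since $\chi$ has compact support, we may truncate the Newton potential smoothly at a large distance without changing $S$. The Fourier transform of the truncated potential is a symbol of order $-2$. Thus $S$ has order $-1$ and $C$ has order $-2$, which gives (P1) and (P2). As $S$ does not depend on $\delta$, we also have
\[ \|C\|_{H^{-1} \to H^1} \leq \|S\|_{L^2 \to H^1} \|b\|_{L^\infty} \|S\|_{H^{-1} \to L^2} \lesssim \delta. \qedhere \]
\end{proof}

\subsection{The operator}

We now set
\begin{equation}\label{A-def}
A \coloneqq \Delta_\M^{-1} + C + B + B^*.
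\end{equation}

\begin{proposition}\label{A-ok}
The operator $A$ is formally self-adjoint and $M$-reasonable. If $\delta$ is small enough depending on $\eps$ and $M$, it obeys \eqref{posdef}.
\end{proposition}

\begin{proof}
Self-adjointness is clear from \eqref{A-def}. The operator $\Delta_\M^{-1}$ obeys \eqref{sobolev} by Plancherel's theorem. It obeys \eqref{kernel} by differentiating $\frac{1}{4\pi|x|}$ and, when $m=2$, summing over the periods; the sum converges because $i+j \geq 1$. By Lemmas \ref{B-small} and \ref{C-small}, $P \coloneqq C+B+B^*$ is a small perturbation, so it obeys \eqref{kernel} and \eqref{sobolev} by (P1) and (P2). Finally, $\int_\M \omega \cdot \Delta_\M^{-1}\omega = \|\omega\|_{\dot H^{-1}}^2$, while (P3) gives
\[ \left|\int_\M \omega \cdot P\omega\right| \lesssim \delta \|\omega\|_{H^{-1}}^2 \lesssim \delta \|\omega\|_{\dot H^{-1}}^2. \qedhere \]
\end{proof}

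\section{Embedding the planar blowup}\label{embed-sec}

Fix $\delta$ as in Proposition \ref{A-ok}. It remains to prove parts (ii) and (iii) of Theorem \ref{main}.

\subsection{The singular solution}

With $\theta$ as in Proposition \ref{plane}, define
$$ \vartheta \coloneqq \theta(t,y/\delta), \qquad v \coloneqq \vartheta \nabla\alpha, \qquad \omega \coloneqq \curl v = \nabla\vartheta \times \nabla\alpha, \qquad u \coloneqq \curl A\omega $$
for $0 \leq t<1$. The first three fields are smooth and supported in $D_{R\delta}$. By \eqref{coords}, for any smooth $f = f(y)$ the field $f\nabla\alpha$ is divergence-free, and
\begin{equation}\label{poloidal}
\curl(f\nabla\alpha) \cdot \nabla\alpha = 0, \qquad \curl(f\nabla\alpha) \cdot \nabla y_j = (\nabla_y^\perp f)_j \quad (j=1,2).
\end{equation}
In particular,
\begin{equation}\label{components}
\omega \cdot \nabla\alpha = 0, \qquad \omega \cdot \nabla y_1 = \delta^{-1} (\partial_2\theta)(t,y/\delta).
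\end{equation}
Since $|\nabla y_1|=1$ and $\delta<1$, this gives $\|\omega(t)\|_{L^\infty} \geq \frac{1}{1-t}$.

We compute the contribution to $u$ of each term in \eqref{A-def}. We shall use the identity $\curl \Delta^{-1} \curl w = w$, which holds on both domains for every smooth, compactly supported, divergence-free $w$.
\begin{itemize}
\item The identity gives $\curl \Delta_\M^{-1}\omega = v$.
\item It also gives $S\omega = v$, because $\chi=1$ on the support of $v$. Hence $C\omega = \chi \curl \Delta_{\R^3}^{-1}(bv)$. The field $bv$ is divergence-free, so on $D_{1/8}$ we have $\curl C\omega = bv = (r^2-1)v$ by \eqref{b-prop}.
\item By \eqref{B-def} and \eqref{components}, $B^*\omega=0$.
\item The function $\omega \cdot \nabla y_1$ is independent of $\alpha$ and supported in $\{y_2>0\}$, where $\tilde\Phi = \Phi$. Integrating out $s$ in \eqref{T-def} and rescaling $y'$ and $\lambda$ by $\delta$, we obtain
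$$ B\omega = \delta^2\, \tilde\psi(t,y/\delta)\, \nabla\alpha, $$
where $\tilde\psi$ is given by \eqref{law} with $\Psi$ replaced by $\tilde\Psi$. Only $\lambda \geq (1-t)/2$ contributes, so $\tilde\psi$ is smooth. Also $\tilde\psi = \psi$ on $\HH$.
\end{itemize}
Thus $u$ is smooth on $[0,1) \times \M$ and supported in $\supp\chi$, and on $D_{1/8}$ we have
$$ u = r^2 \vartheta \nabla\alpha + \curl\big(\delta^2\, \tilde\psi(t,y/\delta) \nabla\alpha\big). $$
Write $\mathcal{D} \coloneqq \partial_t + u \cdot \nabla$. From \eqref{coords}, \eqref{poloidal} and \eqref{transport} we conclude that on $D_{1/8}$,
\begin{equation}\label{material}
\mathcal{D}\vartheta = \big(\partial_t\theta + \nabla^\perp\psi \cdot \nabla\theta\big)(t,y/\delta) = 0, \qquad \mathcal{D}\alpha = \vartheta.
\end{equation}
Because $u$ is divergence-free, the field $\omega = \nabla\vartheta \times \nabla\alpha$ obeys
$$ \mathcal{D}\omega - (\omega \cdot \nabla)u = \nabla(\mathcal{D}\vartheta) \times \nabla\alpha + \nabla\vartheta \times \nabla(\mathcal{D}\alpha). $$
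(This is the Leibniz rule for $\partial_t + \mathcal{L}_u$ applied to $d\vartheta \wedge d\alpha$.) By \eqref{material} the right-hand side is $\nabla\vartheta \times \nabla\vartheta = 0$. So \eqref{vort-1} holds on $D_{1/8}$, and it holds trivially away from the support of $\omega$. This proves (ii).

\subsection{Uniqueness}

Suppose that $\omega',u'$ is a classical solution on $[0,1]$ with $\omega'(0) = \omega(0)$. Let $Q$ be a bounded open set containing the supports of $\omega(t)$ and $\omega'(t)$ for all $t$. The differences $\zeta \coloneqq \omega'-\omega$ and $w \coloneqq u'-u = \curl A\zeta$ obey
$$ \partial_t\zeta + (u' \cdot \nabla)\zeta = (\zeta \cdot \nabla)u' + (\omega \cdot \nabla)w - (w \cdot \nabla)\omega. $$
The operator $A$ maps $L^2$ fields supported in $Q$ boundedly into $H^2(Q)$. For $\Delta_\M^{-1}$ this is elliptic regularity, and for the other terms it is (P2). Hence $\|w\|_{H^1(Q)} \lesssim \|\zeta\|_{L^2}$.

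Fix $t_0<1$. On $[0,t_0]$ the fields $\nabla u'$, $\omega$ and $\nabla\omega$ are bounded. Taking the inner product with $\zeta$ and using $\dv u'=0$, we obtain
$$ \frac{d}{dt}\|\zeta\|_{L^2}^2 \lesssim_{t_0} \|\zeta\|_{L^2}^2. $$
Since $\zeta(0)=0$, Gronwall's inequality gives $\omega' = \omega$ on $[0,t_0]$, and hence on $[0,1)$. But $\omega'$ is continuous and compactly supported on $[0,1] \times \M$, so it is bounded, contradicting (ii). This proves (iii) and completes the proof of Theorem \ref{main}. \qed

\begin{remark}
The idea of choosing the solution before the operator is raised in \cite[Remark 1.18]{tao}. The obstacle noted there is that self-adjointness forces $\int_\M v(t) \cdot u(t')$ to be symmetric in $t$ and $t'$. For our solution, \eqref{material} shows that this integral is $\int_\M \vartheta(t)\vartheta(t')$, so the constraint holds automatically. Taking $t=t'$ identifies the conserved energy as $\frac12 \int_\M \vartheta^2$.
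\end{remark}

\end{document}
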